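# Vortex number and Kolmogorov scaling in trapped atomic condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atomic Bose–Einstein condensates hold few vortices, which raises the question of how many are needed for Kolmogorov scaling. We answer it, up to constant factors, for the energy spectrum of point and line vortices. In two dimensions, a $k^{-5/3}$ range spanning a factor $R$ in wavenumber requires of order $R^{2/3}$ vortices, whatever their signs and positions, and this number suffices. For a $k^{-3}$ range the minimum is of order $R^2/\log R$. In three dimensions we obtain the corresponding minimal line length and system size. The two-dimensional Kolmogorov minimum is attained by time-periodic vortex motions whose mean energy flux vanishes at every scale. Gross–Pitaevskii solutions follow these motions for arbitrarily long times.

## I. Introduction

Half a century ago, Novikov showed that point vortices with a power-law distribution of separations can reproduce Kolmogorov's $k^{-5/3}$ energy spectrum [1]. That spectrum has since become the standard test for classical behaviour in quantum turbulence. Superfluid helium has vortices to spare, but an atomic Bose–Einstein condensate (BEC) often holds fewer than a hundred. In their survey of the field, White, Anderson and Bagnato [2] therefore asked for the smallest system size and vortex line density at which Kolmogorov scaling can appear. They also asked whether the scaling is tied to a Richardson cascade.

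The accepted estimate is phenomenological. Kolmogorov scaling is taken to end at the mean vortex spacing $\ell$ [2–4]. A range $k_1\le k\le k_2$ with $R=k_2/k_1$ would then need about $R^2$ vortices in two dimensions (2D), or $R^2$ lines through a cross-section in three dimensions (3D).

Particular vortex distributions have been studied in more detail. Bradley and Anderson built Kolmogorov spectra from like-signed power-law clusters [5], and Skaugen and Angheluta extended Novikov's argument to neutral gases [6]. Nemirovskii computed spectra of model filaments and bundles [7]. Simulations have explored how the $k^{-3}$ enstrophy range grows with vortex number [8], and a recent review stresses that a power law alone does not establish a cascade [4]. We know of no lower bound that covers all configurations. The difficulty is that contributions from different vortices can cancel, so the incoherent sum of single-vortex spectra is not a floor.

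Here we prove such bounds and show that they are attained. The exponent $2/3$ can be guessed by comparing a Novikov cluster with its own shot noise. We show that no arrangement does better, that a logarithm appears for the enstrophy range, and that the minimum can persist under the vortex dynamics. We first fix the formalism, then treat 3D and 2D in turn, and close with the limits of the results.

## II. Theoretical formalism

### A. Incompressible kinetic energy spectra

The spectrum $E^i_{\rm kin}(k)$ is built from the divergence-free part of the density-weighted velocity $\boldsymbol\Upsilon=\sqrt n\,\mathbf v$ [2]. In a uniform BEC without sound, on scales above the healing length $\xi$, it is modelled by the spectrum $E(k)$ of the flow that the vortices induce. Let $\kappa$ be the quantum of circulation, and let $\langle\cdot\rangle$ denote the average over directions of $\mathbf k$. For closed vortex loops in 3D,

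$$
E(k)=\frac{\langle|\hat{\boldsymbol\omega}|^2\rangle}{4\pi^2},\qquad 
\hat{\boldsymbol\omega}(\mathbf k)=\kappa\sum_{\rm loops}\oint e^{-i\mathbf k\cdot\mathbf x}\,d\mathbf x . \tag{1}
$$

For $N$ point vortices with signs $\sigma_i$ in 2D,

$$
E(k)=\frac{\kappa^2\langle|f|^2\rangle}{4\pi k},\qquad 
f(\mathbf k)=\sum_{i=1}^N\sigma_i e^{-i\mathbf k\cdot\mathbf x_i}. \tag{2}
$$

The spectrum may also be averaged over time or over an ensemble. Vortex numbers, lengths and sizes then denote upper bounds over the realizations. We write $c,C$ for positive constants, and $X\asymp Y$ for $cY\le X\le CY$.

### B. Scaling ranges

Let $R=k_2/k_1=2^s$ with integer $s\ge2$. We say that $E$ has a $k^{-\alpha}$ *range* on $[k_1,k_2]$, with tolerance $\Lambda\ge1$, if for some $A>0$

$$
AK^{1-\alpha}\le\int_K^{2K}E\,dk\le\Lambda AK^{1-\alpha},\qquad K=k_1,2k_1,\dots,k_2/2. \tag{3}
$$

This is a weak requirement. It involves only the energy in each octave, and the amplitude $A$ is arbitrary.

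Define the enstrophy below wavenumber $K$ and a geometric sum by

$$
Z(K)=\int_0^Kk^2E\,dk,\qquad G_\alpha(R)=\sum_{j=0}^{s-1}2^{(3-\alpha)j}.
$$

The first octave in Eq. (3) gives a lower bound on $Z$, and summing over all octaves gives an upper bound:

$$
Z(2k_1)\ge Ak_1^{3-\alpha},\qquad Z(k_2)\le[1+4\Lambda G_\alpha(R)]\,Z(2k_1). \tag{4}
$$

## III. Three-dimensional turbulence

### A. Line length and system size

A tangle may accumulate energy beyond the end of its inertial range. We measure this bottleneck by any number $B\ge\Lambda$ such that

$$
\int_K^{2K}E\,dk\le BAk_2^{-5/3}K,\qquad K=k_2,2k_2,4k_2,\dots \tag{5}
$$

Such a $B$ always exists, because Eq. (1) is bounded. Put $p=1+\lfloor\log_4B\rfloor$. If the spectrum does not rise beyond $k_2$, then $p$ is bounded. If it rises by a power of $R$, then $p=O(\log R)$.

**Theorem 1.** *Suppose that $M$ loops of total length $\mathcal L$ have a $k^{-5/3}$ range on $[k_1,k_2]$. Then*

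$$
p^2\mathcal Lk_2+p^3M\ge cR^{5/3}/\Lambda . \tag{6}
$$

*If the loops lie in a ball of radius $D$ and $R\ge R_0(B)$, then $Dk_1\ge c(B)$.*

In particular, if no loop is shorter than $1/k_2$, then $\mathcal L\ge cR^{2/3}/(\Lambda p^3k_1)$. In a BEC it is natural to require only that loops be longer than $\xi$ and that $k_2\le1/\xi$. This gives

$$
\mathcal L\ge \frac{c}{\Lambda p^3}R^{5/3}\xi,\qquad D\ge c(B)\,R\,\xi .
$$

*Proof.* If $R^2<13p$, then Eq. (6) follows from $M\ge1$. We therefore assume $R^2\ge13p$.

Let $\phi$ be the $p$-fold convolution of the uniform probability density on a ball of radius $4/k_2$. Its support has radius $\rho=4p/k_2$, and

$$
\hat\phi(k)=\beta(4k/k_2)^p,\qquad \beta(z)=3(\sin z-z\cos z)/z^3 .
$$

We have $1-z^2/10\le\beta(z)$ and $|\beta|\le1$, as well as $|\beta(z)|\le6/z^2$ for $z\ge1$. Hence $\hat\phi\ge1/2$ for $k\le2k_1$, while $\hat\phi^2\le4^{-p}(k_2/k)^4$ for $k\ge k_2$.

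The smoothed vorticity $\phi*\boldsymbol\omega$ vanishes outside the $\rho$-neighbourhood of the loops. A loop of length $l$ has its neighbourhood covered by $\lceil l/\rho\rceil$ balls of radius $2\rho$. The total volume therefore satisfies

$$
W\le C(\rho^2\mathcal L+\rho^3M). \tag{7}
$$

For $k\le2k_1$, the Cauchy–Schwarz inequality and Parseval's identity give

$$
|\hat{\boldsymbol\omega}(\mathbf k)|^2\le4\|\phi*\boldsymbol\omega\|_1^2\le4W\|\phi*\boldsymbol\omega\|_2^2=8W\int_0^\infty q^2E(q)\,\hat\phi(q)^2\,dq .
$$

By Eq. (5) and $4^p>B$, the octave starting at $2^ik_2$ contributes at most $4\cdot2^{-i}Ak_2^{4/3}$ to the last integral. The integral is thus at most $Z(k_2)+8Ak_2^{4/3}$. By Eq. (4), this is at most $C\Lambda R^{4/3}Z(2k_1)$.

We now integrate over $k\le2k_1$ and cancel $Z(2k_1)$, obtaining

$$
1\le C\Lambda R^{4/3}k_1^3W. \tag{8}
$$

Inserting Eq. (7) proves Eq. (6).

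For the system size, insert $W\le C(D+\rho)^3$ in Eq. (8) instead. This gives $(Dk_2+4p)^3\ge cR^{5/3}/B$. Every subrange $[k_1,R_0k_1]$ with dyadic $R_0$ satisfies Eqs. (3) and (5) with the same $\Lambda$ and $B$. Choose $R_0(B)$ so that $R_0^2\ge13p$ and $cR_0^{5/3}/B\ge(8p)^3$. Applying the last inequality to this subrange gives $DR_0k_1\ge4p$. ∎

### B. Vortex bundles

Both bounds are attained by a bundle of rings with Novikov-type separations. Take $N=\lceil R^{2/3}\rceil$ copies of a ring of radius $a=1/k_1$. Displace each one independently by $aU^3(\mathbf Y+\mathbf Y')$, where $U$ is uniform on $[0,1]$ and $\mathbf Y,\mathbf Y'$ are uniform in the unit ball, all independent. The displacement has characteristic function

$$
g(k)=\tfrac13(ak)^{-1/3}\int_0^{ak}\beta(z)^2z^{-2/3}dz\asymp(ak)^{-1/3},\qquad ak\ge1 .
$$

A single ring has spectrum

$$
E_0(k)=\kappa^2a^2\int_0^{\pi/2}J_1^2(ak\sin\theta)\sin\theta\,d\theta=\frac{\kappa^2a}{2k}\int_0^{2ak}J_2(t)\,dt .
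$$

The first form is positive and the last integral tends to 1, so $E_0\asymp\kappa^2a/k$ for $ak\ge1$. The mean spectrum of the bundle is

$$
E(k)=E_0(k)\left[N+N(N-1)g(k)^2\right].
$$

Thus $E\asymp N^2\kappa^2a^2(ak)^{-5/3}$ on $[k_1,k_2]$, and $E(k)\le CE(k_2)$ beyond. Both $\Lambda$ and $B$ are bounded independently of $R$, while $\mathcal L\asymp R^{2/3}/k_1$ and $D=3/k_1$.

For a cloud of size $1/k_1$, with bounded bottleneck and loops longer than $1/k_2$, the minimal line density is therefore

$$
L_{\min}\asymp k_1^{4/3}k_2^{2/3}.
$$

This is smaller than the customary estimate $k_2^2$ by a factor $R^{4/3}$.

## IV. Two-dimensional turbulence

### A. Vortex number

In 2D no assumption about the spectrum beyond $k_2$ is needed. The main tool is a planar version of an inequality of Borwein and Erdélyi for shift-invariant function spaces [9], whose short proof we include.

**Theorem 2.** *For any $N$ point vortices, with arbitrary circulations and positions,*

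$$
Z(k)\le\frac{4Nk^2}{(K-k)^2}\,Z(K),\qquad 0<k<K. \tag{9}
$$

*Consequently a $k^{-\alpha}$ range requires*

$$
N\ge\frac{(R-2)^2}{16\,[1+4\Lambda G_\alpha(R)]}. \tag{10}
$$

*Proof.* Let $V$ be the span of the functions $\mathbf k\mapsto e^{-i\mathbf k\cdot\mathbf x_i}$. It has dimension at most $N$ and is invariant under translations of $\mathbf k$.

Let $\mathcal B$ be the disc of radius $(K-k)/2$ about the origin, and let $\{e_l\}$ be an orthonormal basis of $V$ in $L^2(\mathcal B)$. Since $\int_{\mathcal B}\sum_l|e_l|^2\le N$, there is a point $\mathbf q\in\mathcal B$ with $\sum_l|e_l(\mathbf q)|^2\le N/|\mathcal B|$. By the Cauchy–Schwarz inequality,

$$
|g(\mathbf q)|^2\le\frac N{|\mathcal B|}\int_{\mathcal B}|g|^2\qquad\text{for every }g\in V.
$$

For $|\mathbf k_0|\le k$, take $g=f(\,\cdot+\mathbf k_0-\mathbf q)$. The disc $\mathcal B+\mathbf k_0-\mathbf q$ lies within radius $K$ of the origin, so

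$$
|f(\mathbf k_0)|^2\le\frac{4N}{\pi(K-k)^2}\int_{|\mathbf k'|\le K}|f|^2\,d^2k' .
$$

Integrating over $\mathbf k_0$ gives Eq. (9), because $Z(K)=(\kappa^2/8\pi^2)\int_{|\mathbf k'|\le K}|f|^2d^2k'$. Equation (9) is linear in $E$, so it survives averaging. Setting $k=2k_1$ and $K=k_2$, and using Eq. (4), gives Eq. (10). ∎

### B. Fractal clusters

The next construction shows that Eq. (10) has the right order. It applies the idea of the $\beta$-model [10] to the vorticity, with a survival fraction that depends on scale.

**Theorem 3.** *Let $1<\alpha<4$. For every $R$ there is an ensemble of $N\le C_\alpha R^2/G_\alpha(R)$ like-signed vortices with $E(k)\asymp k^{-\alpha}$, up to an overall amplitude, on $[k_1,k_2]$. The implied constants depend only on $\alpha$. The vortices lie in a square of side $C_\alpha/k_1$ and are at least $1/k_2$ apart.*

For a sufficiently large fixed tolerance, the minimal vortex number is therefore

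$$
N_{\min}\asymp\begin{cases}R^{\alpha-1},&1<\alpha<3,\\ R^2/\log R,&\alpha=3,\\ R^2,&3<\alpha<4.\end{cases} \tag{11}
$$

*Proof.* Put $n_j=\lceil4^j/G_\alpha(2^{j+1})\rceil$, so that $n_0=1$ and $n_j\le4n_{j-1}$. Using $|1/\lceil x\rceil-1/x|\le x^{-2}$, we find

$$
w_j:=\frac1{n_j}-\frac1{4n_{j-1}}=2^{(1-\alpha)j}[1+o(1)]\qquad(j\to\infty).
$$

Fix $j_0\ge1$ such that $w_j\ge\frac122^{(1-\alpha)j}$ for all $j\ge j_0$. Set $k_1=2^{j_0}$ and $k_2=2^{j_*}$, where $j_*=j_0+s$.

Start from the unit square. At step $j$, divide each retained square into four, and keep $n_j$ of these $P_j=4n_{j-1}$ squares, chosen uniformly at random. After step $j_*$, place one vortex at the centre of each retained square. Then $N=n_{j_*}$, and the claims about number, size and separation hold.

Let $g_j(\mathbf k)$ be the mean of $e^{-i\mathbf k\cdot\mathbf x}$ over the centres retained at step $j$. Given the earlier steps, its expectation is

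$$
\tilde g_j=g_{j-1}\cos(2^{-j-1}k_x)\cos(2^{-j-1}k_y).
$$

By the formula for sampling without replacement, its conditional variance is $w_j(1-|\tilde g_j|^2)P_j/(P_j-1)$.

Let $\chi(\mathbf k)=\operatorname{sinc}(k_x/2)\operatorname{sinc}(k_y/2)$, with $\operatorname{sinc}x=\sin x/x$. The double-angle formula shows that $\chi(2^{-j}\mathbf k)g_j$ is a martingale. Its increments are orthogonal and $f=Ng_{j_*}$, so

$$
\chi(2^{-j_*}\mathbf k)^2\,\frac{\mathbb E|f|^2}{N^2}=\chi(\mathbf k)^2+\sum_{j=1}^{j_*}\frac{P_jw_j}{P_j-1}\,\chi(2^{-j}\mathbf k)^2\,\mathbb E\!\left(1-|\tilde g_j|^2\right). \tag{12}
$$

For $k\le k_2$, the prefactor on the left lies between a positive constant and 1.

For the lower bound, keep only the term with $2^{j-1}<k\le2^j$. In that term $\chi^2\ge c$ and $1-|\tilde g_j|^2\ge\sin^2(1/4\sqrt2)$, so it is at least $ck^{1-\alpha}$.

For the upper bound, use $\langle\chi(\mathbf q)^2\rangle\le C\min(1,q^{-3})$. The angular average of the right side of Eq. (12) is then at most

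$$
C\sum_{j\ge0}2^{(1-\alpha)j}\min\{1,(2^j/k)^3\}\le Ck^{1-\alpha},
$$

where we used $1<\alpha<4$. Equation (2) now gives the stated spectrum. ∎

### C. Kolmogorov scaling without a cascade

The preceding examples are ensembles of snapshots. We now show that a single trajectory can retain the Kolmogorov spectrum for all time, to any prescribed accuracy, with the minimal order of vortex number.

We use a disc-shaped box trap and extend the velocity by zero outside it. The wall then adds a vortex sheet, which replaces $f$ by $f-h$ in Eq. (2). Here $h$ is the Fourier transform of the sum of the Poisson kernels of the vortices, a measure on the wall.

Our solutions are nested polygons. Rigidly rotating polygons and periodic motions of two polygons are well studied [11,12]. Here the number of polygons is unbounded and they rotate differentially.

**Theorem 4.** *For every $0<\delta<1$ and every $R$, there is a time-periodic motion of $N\le C_\delta R^{2/3}$ like-signed vortices in a disc such that, for some constant $A'>0$ and all times $t$,*

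$$
\int_K^{2K}\left|E(k,t)-A'k^{-5/3}\right|dk\le\delta\int_K^{2K}A'k^{-5/3}dk,\qquad k_1\le K\le k_2/2. \tag{13}
$$

*This holds with or without the wall term $h$. The energy flux $\Pi(K,t)=-\partial_t\int_0^KE\,dk$ in the disc has zero time average at every $K$.*

*Proof. Equations of motion.* Choose units in which $\kappa=2\pi$ and the disc has radius 2. In complex coordinates,

$$
\dot z_a^*=-i\sum_{b\ne a}\frac1{z_a-z_b}+i\sum_b\frac1{z_a-4/z_b^*}.
$$

Take $Q$ regular $m$-gons, with $m=\mu Q$ for an integer $\mu\ge2$ fixed below. The vertices of polygon $j$ are $z_je^{2\pi il/m}$, where $z_j=r_je^{i\theta_j}$. The motion preserves this symmetry.

We sum over the vertices using $\sum_l(z-we^{2\pi il/m})^{-1}=mz^{m-1}/(z^m-w^m)$. This gives

$$
r_j\dot r_j=m\operatorname{Im}X_j,\qquad r_j^2\dot\theta_j=m(c_j+\operatorname{Re}X_j), \tag{14}
$$

where $c_j=j-\frac12-\frac1{2m}\in[j/4,j]$. With $F(\zeta)=\zeta^m/(1-\zeta^m)$,

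$$
X_j=\sum_{l<j}F(z_l/z_j)-\sum_{l>j}F(z_j/z_l)+\sum_lF(z_jz_l^*/4).
$$

We shall keep the radii in the windows

$$
r_j=\rho_je^{u_j},\qquad\rho_j=(j/Q)^3,\qquad|u_j|\le1/(8j). \tag{15}
$$

In these windows $\ln(r_{j+1}/r_j)\ge1/j$ and $r_jr_l/4\le1/3$. The first two sums in $X_j$ are therefore dominated by geometric series, with leading term $e^{-m/j}$ and ratio at most $e^{-\mu}$. The image sum is $O(Q3^{-m})=O(e^{-m})$. Hence

$$
|X_j|\le Ce^{-m/j}. \tag{16}
$$

*A periodic orbit.* Let $T=200/m^2$. Start from $\theta_j=0$ and $u_j=y_j/(16j)$, with $\mathbf y\in[-1,1]^Q$. While Eq. (15) holds and $t\le T$, Eqs. (14) and (16) give

$$
j\,|u_j(t)-u_j(0)|\le Cx^6e^{-\mu x},\qquad x=Q/j\ge1 .
$$

Fix $\mu$ so large that both this bound and the right side of Eq. (16) are at most $\eta=1/500$. This choice is independent of $Q$. The radii then cannot reach the edges of their windows before time $T$.

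Integrating the angular equation in Eq. (14) gives

$$
m\theta_j(T)=200\rho_j^{-2}\left[c_je^{-y_j/(8j)}+\epsilon_j\right],\qquad|\epsilon_j|\le4\eta .
$$

On the faces $y_j=\pm1$ we have $c_j|e^{\mp1/(8j)}-1|\ge15/512$. Also $200(15/512-4\eta)>\pi$ and $\rho_j\le1$. Thus $m\theta_j(T)$ exceeds $200c_j\rho_j^{-2}+\pi$ on the face $y_j=-1$, and is below $200c_j\rho_j^{-2}-\pi$ on the face $y_j=1$.

Choose integers $\nu_j$ with $|\pi\nu_j-200c_j\rho_j^{-2}|\le\pi$. The Poincaré–Miranda theorem states that a continuous map of a cube has a zero if, for each $j$, its $j$th component has opposite signs on the two $j$th faces. There is therefore a $\mathbf y$ with $m\theta_j(T)=\pi\nu_j$ for every $j$.

For this solution the vortex configuration is symmetric under complex conjugation at both $t=0$ and $t=T$. The equations are invariant under conjugation combined with time reversal. By uniqueness, the configurations at times $-t$ and $2T-t$ both equal the mirror image of the configuration at time $t$. The configuration thus has period $2T$, and Eq. (15) holds for all time. Periodicity also makes the mean flux vanish.

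*The spectrum.* We show that Eq. (13) holds for every configuration obeying Eq. (15), whatever the angles. For given $K$, put $n=QK^{-1/3}$, so that

$$
K\rho_j=(j/n)^3,\qquad mn=NK^{-1/3}.
$$

Let $\lambda\ge2$, and suppose $k_1\ge\lambda^3$ and $n\ge1$. Split $f=f_{\rm in}+f_{\rm out}$, where $f_{\rm in}$ contains the polygons with $j\le\lambda n$. We estimate each part on the annulus $K\le k\le2K$.

For an inner polygon, $kr_j\le3\lambda^3$. By the Jacobi–Anger expansion, its contribution is $mJ_0(kr_j)$ up to an error of at most $2m\sum_{\nu\ge1}|J_{\nu m}(kr_j)|$. Since $|J_l(x)|\le(x/2)^l/l!$, this error is $o(m)$ as $m\to\infty$ at fixed $\lambda$. Moreover, $|kr_j-k\rho_j|\le\lambda^2/(2n)$.

The sum over inner polygons is therefore a Riemann sum. As $n\to\infty$ at fixed $\lambda$, noting that $m\ge n$,

$$
\frac{f_{\rm in}}{mn}=\int_0^\lambda J_0\!\left(x^3\frac kK\right)dx+o(1)=c_0\left(\frac kK\right)^{-1/3}+O(\lambda^{-1/2})+o(1), \tag{17}
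$$

uniformly on the annulus. Here $c_0=2^{1/3}\Gamma(7/6)/\Gamma(5/6)$, and we bounded the tail using $|J_0(x)|\le Cx^{-1/2}$.

For the outer polygons, smooth the vortices with the uniform probability density on a disc of radius $1/(2K)$. Its Fourier transform exceeds $1/2$ for $k\le2K$. By Parseval's identity, the mean of $|f_{\rm out}|^2$ over the annulus is at most $C\mathcal P$. Here $\mathcal P$ counts the ordered pairs of outer vortices within distance $1/K$, including coincident pairs.

Consider a vortex on an outer polygon $j$, so that $Kr_j\ge4$. Any polygon passing within $1/K$ of it has index at most $2j$. By the radial spacing found above, there are at most $C[1+j/(K\rho_j)]$ such polygons. Each has at most $C[1+m/(K\rho_j)]$ vertices within that distance. Using $j\le m$,

$$
\frac{\mathcal P}{(mn)^2}\le\frac C{mn^2}\sum_{\lambda n<j\le Q}\left[1+m\left(\frac nj\right)^3+jm\left(\frac nj\right)^6\right]\le C\left(\frac1n+\frac1{\lambda^4}\right). \tag{18}
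$$

It remains to estimate the wall term. In the sum of Poisson kernels, only angular harmonics that are multiples of $m$ survive. Since $r_j/2<0.6$, we have $|h|\le N|J_0(2k)|+4N(0.6)^m$. As $K^{1/3}\le m$,

$$
|h|/(mn)\le Ck_1^{-1/6}+4m(0.6)^m. \tag{19}
$$

Now choose $\lambda$ large, then $k_1\ge\lambda^3$ large, and then a large lower bound $n_0$ for $n$. All three depend only on $\delta$. Set $Q=\lceil n_0(Rk_1)^{1/3}\rceil$, which ensures $n\ge n_0$ throughout the range.

By Eqs. (17)–(19), both $f$ and $f-h$ equal $c_0Nk^{-1/3}$ on each annulus, with a relative root-mean-square error as small as we wish. The Cauchy–Schwarz inequality then gives Eq. (13), with $A'=\kappa^2c_0^2N^2/4\pi$. Finally, $N=\mu Q^2\le C_\delta R^{2/3}$. ∎

### D. Gross–Pitaevskii dynamics

These motions carry over to the condensate wave function. Consider the Gross–Pitaevskii equation in the disc, with Neumann boundary conditions and unit bulk density.

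We use a result of Jerrard and Spirn [13, Theorem 1 and Lemma 14]. Fix a motion of unit point vortices that stay a positive distance from one another and from the wall. For small $\xi$ there are solutions $\psi_\xi$ whose energy, in Ginzburg–Landau scaling, is $O(\ln\xi^{-1})$, and whose current $\mathbf j$ tends to the point-vortex velocity $\mathbf v$ in $L^{4/3}$ as $\xi\to0$. The convergence is uniform for $0\le t\le c\ln\xi^{-1}$, where $c$ depends on the motion.

The orbit of Theorem 4 meets these conditions. Since $\boldsymbol\Upsilon=\mathbf j/|\psi_\xi|$, the energy bound gives

$$
\|\boldsymbol\Upsilon-\mathbf j\|_1\le C\,\|1-|\psi_\xi|\|_2\,\|\nabla\psi_\xi\|_2=O(\xi\ln\xi^{-1}).
$$

Thus $\boldsymbol\Upsilon\to\mathbf v$ in $L^1$, and the Fourier transforms converge uniformly. The projection onto the incompressible part is a contraction at each $\mathbf k$, and it leaves $\hat{\mathbf v}$ unchanged. Hence $E^i_{\rm kin}(k,t)\to E(k,t)$ uniformly for $k\le k_2$ and for these times.

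For small $\xi$, a condensate with at most $C_\delta R^{2/3}$ vortices therefore satisfies Eq. (13), with $2\delta$ in place of $\delta$, for a time of order $\ln\xi^{-1}$. Its net transfer of incompressible energy across any $K\le k_2$, over any whole number of periods in that interval, tends to zero.

## V. Future prospects

The minimal states satisfy $k_2\ell\asymp R^{2/3}$, so their scaling range extends far below the mean vortex spacing. They achieve this through strong intermittency. To see why, smooth a 2D vorticity field with a kernel of radius $1/k_2$. The result vanishes outside a fraction $\pi/(k_2\ell)^2$ of the cloud. By the Cauchy–Schwarz inequality, its flatness is at least $(k_2\ell)^2/\pi$.

The customary condition $k_2\ell\lesssim1$ is therefore necessary for bounded flatness, although it is not necessary for the spectrum. Experiments that resolve vortex positions and signs can evaluate this flatness from the same data as $E(k)$, and so distinguish the two situations.

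Several limits should be kept in mind.

- The lower bounds concern the vortex spectra (1) and (2). They do not cover contributions to $E^i_{\rm kin}$ from sound, walls or a non-uniform density.
- The constants are not optimized. They give scaling laws rather than useful thresholds for a single decade.
- The rings of Section III B may approach within a core size of each other, although the 2D clusters of Theorem 3 keep a minimum separation.
- We have not determined whether the factors of $p$ in Eq. (6) are needed.
- We make no claim that the periodic orbits are stable.

The minimal vortex number for a sustained, nonzero, scale-independent energy flux is a separate question that remains open here.

## VI. Conclusions

A Kolmogorov range of width $R$ needs of order $R^{2/3}$ point vortices, and an enstrophy range needs of order $R^2/\log R$. No choice of signs or positions lowers these orders. In 3D, for a bounded bottleneck and loops longer than $1/k_2$, the minimal line length is of order $R^{2/3}/k_1$ and the minimal system size is of order $1/k_1$.

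The 2D Kolmogorov minimum is reached by periodic motions in which every vortex remains in its own annulus and no energy is transported on average. A $k^{-5/3}$ spectrum in a trapped condensate, however wide, accurate and long-lived, therefore does not imply a Richardson cascade.
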